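\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\title{Which curves can be excluded?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\XF}{\mathrm{XF}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\Ct}{\tilde{C}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
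\newcommand{\cY}{\mathcal{Y}}
\newcommand{\LSol}{\mathcal{L}_{\mathrm{Sol}}}
\newcommand{\ind}{\mathrel{\downarrow}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
Johnson and Ye proved that the fields of characteristic $0$ with no point on a given curve $C$ of genus at least $2$ have a model companion $C\XF$. We determine exactly when the model companion exists, for open subsets of smooth projective curves of any genus over any field. In particular, we obtain infinite model complete non-large fields in every positive characteristic. We then show that in characteristic $0$, the theory $C\XF$ is $\NSOP_1$ unless $C$ is geometrically covered by a Fermat curve. This refutes the conjecture of Johnson and Ye that $C\XF$ always has $\SOP_3$. It also gives an infinite, decidable, model complete $\NSOP_1$ field that is not large, and hence not PAC.
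\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $C$ be a curve over a field $K_0$ with $C(K_0)=\varnothing$. An extension $K/K_0$ \emph{avoids} $C$ if $C(K)=\varnothing$. Let $T_C$ be the theory of such extensions, in the language of rings with constants for $K_0$. The main theorem of Johnson and Ye \cite[Theorem 2.1]{JY} says that $T_C$ has a model companion $C\XF$ when the characteristic is $0$ and the genus is at least $2$. They used it to construct infinite model complete fields that are not \emph{large}, meaning that some smooth curve has a finite non-zero number of rational points.

Szachniewicz and Ye \cite{SY} extended the theorem to a class of hyperbolic varieties of higher dimension, still in characteristic $0$. They also found a curve in characteristic $p$ for which there is no model companion. More recently, Ye \cite{Ye} solved the regular inverse Galois problem over the existentially closed models of $T_C$, for curves of positive genus in characteristic $0$. These results leave the following open.

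\begin{question}\label{q}
For which curves $C$ does $T_C$ have a model companion?
\end{question}

One can also ask how tame the model companion is. Johnson and Ye showed that it is $\NSOP_4$ and has $\mathrm{TP}_2$. They found $\SOP_3$ in one completion for the curve $x^4+y^4+1=0$, and expected this behavior to be general.

\begin{conjecture}[{\cite[Conjecture 7.3]{JY}}]\label{conj}
In characteristic $0$, all completions of $C\XF$ have $\SOP_3$, whatever the curve $C$.
\end{conjecture}

We answer Question~\ref{q} and disprove Conjecture~\ref{conj}.

\subsection{Results}
In this paper a \emph{curve} is a non-empty open subvariety $C$ of a smooth, projective, geometrically integral variety $\Ct$ of dimension $1$. Over a perfect field, this covers every smooth geometrically integral curve. Let $g$ be the genus of $\Ct$ and $p$ the characteristic of $K_0$.

When $p>0$ and $g\ge 2$, let $\mu\subseteq K_0$ be the \emph{field of moduli} of $\Ct$. That is, $\mu=\Ff_p(c)$, where $c$ is the tuple of coordinates of $\Ct$ in an affine chart of the coarse moduli space $M_g$ over $\Ff_p$. Thus $\mu$ is finite exactly when $\Ct$ is isotrivial. Write $\mu^{1/p^\infty}$ for its perfect closure.

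\begin{theorem}[= Theorems~\ref{exist} and \ref{nonexist}]\label{main}
Let $C$ be a curve over an arbitrary field $K_0$, with $C(K_0)=\varnothing$. If $g=0$, assume that $K_0$ is infinite. Then $T_C$ has a model companion if and only if $g\ge 2$ and one of the following holds:
\begin{enumerate}
\item[(a)] $p=0$;
\item[(b)] $p>0$ and $\mu$ is finite;
\item[(c)] $p>0$ and $C$ has a point over the compositum $K_0\mu^{1/p^\infty}$.
\end{enumerate}
\end{theorem}

The omitted case is degenerate: if $g=0$ and $K_0$ is finite, the models of $T_C$ have bounded finite size. Existence in case (a) is the theorem of Johnson and Ye. Their proof uses resolution of singularities and the separability of maps to $C$. Ours avoids resolution, and conditions (b) and (c) are what is needed to control inseparability.

\begin{corollary}[= Corollary~\ref{charp}]
In every positive characteristic there is an infinite non-large field that is model complete in the language of rings.
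\end{corollary}

Our second theorem concerns characteristic $0$. Call $\Ct$ a \emph{Fermat quotient} if, over $K_0^{\alg}$, it is the image of a Fermat curve $X^n+Y^n+Z^n=0$ for some $n$. This does not depend on the choice of algebraically closed base field. The Jacobian of a Fermat quotient has complex multiplication \cite{KR}, so Fermat quotients are exceptional.

\begin{theorem}[= Theorems~\ref{nsop1} and \ref{sop3}]\label{main2}
Suppose $p=0$ and $g\ge 2$, and let $K\models C\XF$.
\begin{enumerate}
\item If $\Ct$ is not a Fermat quotient, then $K$ is $\NSOP_1$.
\item If $\Ct$ is the image over $K$ of a curve $c_1X^n+c_2Y^n+c_3Z^n=0$ with $c_i\in K^\times$, then $K$ has $\SOP_3$.
\end{enumerate}
\end{theorem}

Since $\NSOP_1$ implies $\NSOP_3$, part (1) refutes Conjecture~\ref{conj}. It cannot be strengthened to simplicity, because $C\XF$ has $\mathrm{TP}_2$. Part (2) shows that the Fermat curves are a real obstruction.

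\begin{corollary}[= Corollary~\ref{example}]
There is an infinite field that is decidable, model complete in the language of rings, and $\NSOP_1$, but not large.
\end{corollary}

To our knowledge, all previously known infinite $\NSOP_1$ fields are pseudo-algebraically closed (PAC), and therefore large. See \cite{CR,Ram} for such examples.

\subsection*{Conventions}
We abbreviate ``existentially closed'' to ``e.c.'' Since $T_C$ is inductive, every model extends to an e.c.\ model, and a model companion exists exactly when the e.c.\ models form an elementary class. For an integral $K$-variety $V$, the field $K$ is e.c.\ in $K(V)$ exactly when $V(K)$ is Zariski dense \cite[Fact 2.2]{JY}. If $K$ avoids $C$, then $\Ct(K)$ is finite. If moreover $V$ is geometrically integral, then $C(K(V))$ is the set of non-constant rational maps $V\dashrightarrow\Ct$ over $K$. All ultrafilters are non-principal. Numbered references to \cite{JY} follow the arXiv text.

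\section{Existence of the model companion}

\begin{theorem}\label{exist}
If $g\ge 2$ and one of \textup{(a)}, \textup{(b)}, \textup{(c)} holds, then $T_C$ has a model companion.
\end{theorem}

We start by describing the e.c.\ models. In characteristic $0$ this is \cite[Proposition 2.5]{JY}. In general one more axiom is needed.

\begin{proposition}\label{ec}
Suppose $g\ge1$. A model $K$ of $T_C$ is e.c.\ if and only if:
\begin{itemize}
\item[(0)] $p=0$ or $[K:K^p]\le p$;
\item[(I)] $C$ has a point over every proper finite extension of $K$;
\item[(II)] if $V/K$ is geometrically integral and $C(K(V))=\varnothing$, then $V(K)$ is Zariski dense.
\end{itemize}
In \textup{(II)} it is enough to consider affine hypersurfaces.
\end{proposition}

\begin{proof}
An e.c.\ model clearly satisfies (I) and (II). Suppose (0) fails, and take $p$-independent $a,b\in K$. Let $L=K(x,y)$, where $x$ is transcendental and $y=a^{1/p}x+b^{1/p}$. Then $[L:K(x)]=p$. If there were $\theta\in (L\cap K^{1/p})\setminus K$, we would have $L=K(\theta)(x)$ and so $a^{1/p},b^{1/p}\in K(\theta)$, which is impossible. Thus $L\cap K^{1/p}=K$. As $g\ge1$, we have $C(L)\subseteq C(K^{1/p}(x))=C(K^{1/p})$, so $L$ avoids $C$. The equation $y^p=ax^p+b$ is solvable in $L$ but not in $K$, so $K$ is not e.c.

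Conversely, assume (0), (I), and (II) for hypersurfaces. It suffices to show that $K$ is e.c.\ in each finitely generated extension $L$ avoiding $C$. By (I), $K$ is relatively algebraically closed in $L$. If $K$ is imperfect, then $K^{1/p}=K(a^{1/p})$ for some $a$ by (0). Since $a\notin L^p$, the fields $K^{1/p}$ and $L$ are linearly disjoint. So in all cases $L/K$ is regular, and $L$ is the function field of a geometrically integral hypersurface. Now apply (II).
\end{proof}

Fix an embedding $\Ct\subseteq\Pp^m$. Let $V$ be a geometrically integral affine variety over $K$. The \emph{complexity} of a rational map $f:V\dashrightarrow\Pp^m$ is the least $N$ such that $f=[h_0:\dots:h_m]$ for polynomials $h_i$ of degree at most $N$. The equations $h_if_j=h_jf_i$ are linear in the $h_i$, so complexity is unchanged by extending $K$. The following bound is proved in the next section.

\begin{proposition}\label{bound}
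Under the hypotheses of Theorem~\ref{exist}, there are integers $N(r,d)$ with the following property. Let $K$ be an e.c.\ model of $T_C$, and let $V\subseteq\Aa^{r+1}_K$ be a geometrically integral hypersurface of degree $d$. If $C(K(V))$ is non-empty, it contains a point of complexity at most $N(r,d)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{exist}]
Condition (0) is first-order, and so is (I) in each degree. For all $r,d,d'\ge1$, consider the following statement about polynomials over $K$ in $r+1$ variables.
\begin{quote}
Let $h$ be absolutely irreducible of degree $d$, with zero locus $V$. Let $u$ have degree at most $d'$, with $h\nmid u$. Then either $u$ is non-zero at some point of $V(K)$, or $C(K(V))$ has a point of complexity at most $N(r,d)$.
\end{quote}
This is first-order, since absolute irreducibility and divisibility are first-order in bounded degree. These statements imply (II) for hypersurfaces, and they hold in e.c.\ models by Proposition~\ref{bound}. Together with $T_C$, (0), and (I), they axiomatize the e.c.\ models.
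\end{proof}

\begin{corollary}\label{charp}
For each prime $p$ there is an infinite non-large field of characteristic $p$ that is model complete in the language of rings.
\end{corollary}

\begin{proof}
Take $\Ct/\Ff_p$ of genus at least $2$ with a rational point, and let $C=\Ct\setminus\Ct(\Ff_p)$. Then (b) holds. A model $K$ of the model companion is infinite, by (II) for $\Aa^1$. The set $\Ct(K)$ is finite and non-empty.
\end{proof}

\begin{example}
Case (c) does occur. Let $p$ be odd, let $K_0=\Ff_p(t)$, and let $\Ct$ be the hyperelliptic curve $y^2=x^2(x^p-t)+1$, of genus $(p+1)/2$. At $t=\infty$, the right-hand side has two roots $r_1,r_2$ of positive valuation and a root $r_3$ of negative valuation. So the cross-ratio $(r_1-r_2)/(r_1-r_3)$ of the branch points $r_1,r_2,r_3,\infty$ is transcendental, and $\mu$ is infinite. Then $\Ct(K_0)$ is finite by Samuel's theorem \cite{Sam}. Let $C$ be its complement. The field $K_0\mu^{1/p^\infty}$ is algebraic over $\mu^{1/p^\infty}$, hence perfect, so $C$ has the point $(t^{1/p},1)$ over it.
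\end{example}

\section{Complexity bounds in arbitrary characteristic}

We first treat separable maps. As in \cite[Section 3]{JY}, the bound comes from applying Riemann--Hurwitz to curves in the source.

\begin{lemma}\label{sep}
Let $k$ be algebraically closed and $V\subseteq\Aa^{r+1}_k$ an integral hypersurface of degree $d$. Let $X\subseteq\Pp^m_k$ be a smooth projective curve of degree $\delta$ and genus at least $2$. Every rational map $f:V\dashrightarrow X$ with $df\neq0$ has complexity at most some $N_0=N_0(r,d,m,\delta)$.
\end{lemma}

\begin{proof}
Choose a smooth point of $V$ where $f$ is defined and $df\ne0$. Take general linear coordinates $x_1,\dots,x_r,y$. Then the equation of $V$ is monic of degree $d$ in $y$, the $x_j$ are \'etale coordinates at the chosen point, and $\partial f/\partial x_j\ne0$ for every $j$. In particular $F=k(V)$ is separable of degree $d$ over $k(x)$. Let $z$ be a ratio of two homogeneous coordinates that is non-constant on $X$. It suffices to write $\phi=z\circ f$ as a quotient of polynomials of bounded degree.

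Fix $j$ and put $k_j=k(x_i:i\ne j)$. Then $F\otimes_{k_j}k_j^{\alg}$ is a product of at most $d$ function fields of plane curves of degree at most $d$. Each has genus at most $d^2$. On each, $f$ induces a non-constant separable map to $X$, which has degree at most $d^2$ by Riemann--Hurwitz. Hence $\phi$ is transcendental over $k_j$, and $[F:k_j(\phi)]\le\delta d^3$.

Let $R(x,Z)$ be the irreducible polynomial with $R(x,\phi)=0$. By Gauss's lemma, it has degree at most $\delta d^3$ in each $x_j$. So its coefficients as a polynomial in $Z$ have degree at most $N=r\delta d^3$. Let $b\in k[x]$ be the leading coefficient. The elements $b\phi$ and $y$ are integral over $k[x]$. After extending the valuation $-\deg$ to $k(x)^{\alg}$, their conjugates have degree at most $N$ and $1$, respectively. So for $0\le i,j<d$, the traces $\Tr(b\phi y^i)$ and $\Tr(y^{i+j})$ from $F$ to $k(x)$ are polynomials of degree at most $N+2d$.

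Write $b\phi=\sum_{j<d}a_jy^j$ with $a_j\in k(x)$. Then $\sum_ja_j\Tr(y^{i+j})=\Tr(b\phi y^i)$, and the trace form is non-degenerate. By Cramer's rule, the $a_j$ are quotients of polynomials of degree at most $d(N+2d)$, with a common denominator.
\end{proof}

For $e\in\Zz$, let $X^{(p^e)}$ be the variety obtained by raising the coefficients defining $X$ to the power $p^e$. The next lemma is used for both existence and non-existence.

\begin{lemma}\label{descent}
Suppose $p>0$, $g\ge2$, and $K\supseteq K_0\mu^{1/p^\infty}$. For each $n$ there are a smooth projective curve $X_n/K$ and a purely inseparable $K$-morphism $X_n\to\Ct_K$ of degree $p^n$. If $\mu$ is finite, we can take $X_n=\Ct_K$ for some $n\ge1$.
\end{lemma}

\begin{proof}
Since $\mu^{1/p^\infty}$ is perfect, $\mu^{\alg}\subseteq K^{\sep}$. Choose $X/\mu^{\alg}$ with the same moduli point as $\Ct$. The scheme of isomorphisms between two curves of genus $g$ is finite and unramified \cite[Theorem 1.11]{DM}. So there is an isomorphism $\iota:\Ct\to X$ over $K^{\sep}$, and the finitely many isomorphisms
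\[
a_\sigma=\sigma(\iota)\circ\iota^{-1}:X\to\sigma X\qquad(\sigma\in\Gal(K^{\sep}/K))
\]
are defined over $\mu^{\alg}$. They form the descent datum for $\Ct_K$. The automorphism $x\mapsto x^{1/p^n}$ of $\mu^{\alg}$ commutes with every $\sigma$. Applying it gives a descent datum on $X^{(p^{-n})}$, compatible with the Frobenius morphism $X^{(p^{-n})}\to X$. Galois descent gives $X_n\to\Ct_K$. If $\mu$ is finite, choose $n$ so that $X$ and all $a_\sigma$ are defined over $\Ff_{p^n}$. Then the two descent data coincide.
\end{proof}

\begin{fact}[de Franchis--Severi; see \cite{Kani}]\label{severi}
Over an algebraically closed field of any characteristic, a given curve has non-constant separable maps to only finitely many isomorphism classes of smooth projective curves of genus at least $2$.
\end{fact}

\begin{proof}[Proof of Proposition~\ref{bound}]
Let $f:V\dashrightarrow\Ct$ be non-constant. In case (a), apply Lemma~\ref{sep}. Suppose $p>0$, and let $e=e(f)$ be maximal such that $f^*K^{\alg}(\Ct)\subseteq K^{\alg}(V)^{p^e}$. Taking $p^e$-th roots of the affine coordinates of $f$ gives a map
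\[
f':V_{K^{\alg}}\dashrightarrow\Ct^{(p^{-e})}\qquad\text{with }df'\ne0.
\]
By Lemma~\ref{sep}, $f'$ has complexity at most $N_0$, so $f$ has complexity at most $p^eN_0$. It remains to bound $e(f)$ for a suitable $f$.

\emph{Case} (b). By Lemma~\ref{descent} over $K_0$, the curve $\Ct$ has a purely inseparable endomorphism $\Phi$ of some degree $q=p^n>1$. It is the Frobenius morphism followed by an isomorphism $\Ct^{(q)}\cong\Ct$. So $\Phi$ is injective on points, permutes the finite set $\Ct(K)$, and maps $\Ct(K^{1/q})$ into $\Ct(K)$. Therefore $\Ct(K^{1/q})=\Ct(K)$, and $K$ is perfect by (I). It follows that $\Ct^{(1/q)}\cong\Ct$ over $K$.

If $e(f)\ge n$, the affine coordinates of $f$ are $q$-th powers already in $K(V)$, because $K^{\alg}(V)/K(V)$ is separable. Their $q$-th roots give a $K$-map $f_1:V\dashrightarrow\Ct^{(1/q)}\cong\Ct$ with $e(f_1)=e(f)-n$. By iterating, we can arrange that $e(f)<n$.

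\emph{Case} (c). Recall that $\mu=\Ff_p(c)$. Choose $n$ so that $C$ has a point over $K_0(c^{1/p^n})$. If $K$ avoids $C$, some coordinate of $c$ lies outside $K^{p^n}$, and so
\begin{equation}\label{growth}
[K(c^{1/p^e}):K]>p^{e-n}\qquad\text{for all }e\ge n.
\end{equation}
Suppose that for fixed $r,d$ there are $(K_i,V_i,f_i)$ with $e_i=e(f_i)\to\infty$. Let $K\subseteq\Omega$ be the ultraproducts of the fields $K_i\subseteq K_i^{\alg}$. The $V_i$ give a geometrically integral hypersurface $V/K$. The maps $x\mapsto x^{1/p^{e_i}}$ give an automorphism $\tau$ of $\Omega$. The $f_i'$ have bounded complexity, so they give a map $f':V_\Omega\dashrightarrow\tau\Ct$ with $df'\ne0$.

Since $V(K^{\alg})$ is dense in $V_\Omega$, there is a tangent vector at a smooth point, both defined over $K^{\alg}$, on which $df'$ is defined and non-zero. Choose an integral curve $D\subseteq V$ over $K^{\alg}$ that is smooth at this point and has this tangent. Then $\tau\Ct$ is a separable image of $D_\Omega$, and so are all its conjugates under $\Aut(\Omega/K^{\alg})$. By Fact~\ref{severi}, its moduli point $\tau(c)$ has a finite orbit, so it is algebraic over $K$. By \L o\'s's theorem, $[K_i(c^{1/p^{e_i}}):K_i]$ is bounded for almost all $i$. This contradicts \eqref{growth}.
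\end{proof}

\section{Non-existence of the model companion}

\begin{theorem}\label{nonexist}
The theory $T_C$ has no model companion in each of the following cases:
\begin{enumerate}
\item $g\ge2$, $p>0$, and both \textup{(b)} and \textup{(c)} fail;
\item $g=1$;
\item $g=0$ and $K_0$ is infinite.
\end{enumerate}
\end{theorem}

Assume throughout this section that the model companion exists. Then ultraproducts of e.c.\ models are e.c. For $g\ge 1$, condition (II) in the ultraproduct gives the following.
\begin{itemize}
\item[$(*)$] Let $M_n$ be e.c.\ models. Let $V_n/M_n$ be smooth, geometrically integral, positive-dimensional closed subvarieties of a fixed projective space. If $\deg V_n$ and $|V_n(M_n)|$ have a finite bound, then the ultraproduct of the $V_n$ has a non-constant rational map to $\Ct$.
\end{itemize}
The ultraproduct of the $V_n$ makes sense because they are cut out by equations of bounded degree. It is again smooth and geometrically integral.

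\subsection{Frobenius twists}
The possibility of failure in characteristic $p$ was discovered by Szachniewicz and Ye \cite[Section 8]{SY}. We claim novelty here only for its exact range.

\begin{proof}[Proof of Theorem~\ref{nonexist}(1)]
As (c) fails, some e.c.\ model $M$ contains $K_0\mu^{1/p^\infty}$. Take the curves $X_n/M$ from Lemma~\ref{descent}, tricanonically embedded. They have genus $g$ and moduli point $c^{1/p^n}$, and $|X_n(M)|\le|\Ct(M)|$. By $(*)$ and \L o\'s's theorem, infinitely many $X_n$ have a non-constant morphism to $\Ct$ of the same degree. By Riemann--Hurwitz, these morphisms are purely inseparable, say of degree $p^e$. Then $c^{p^{e-n}}=c$ for some $n\ne e$. So $\mu$ is finite, a contradiction.
\end{proof}

\subsection{Genus one}
We will hide the Jacobian of $\Ct$ in larger abelian varieties by gluing along torsion, as in Frey and Kani \cite{FK}. To do this without adding points to $C$, we work over a moduli space with trivial Albanese variety. Ye \cite{Ye} uses Hurwitz spaces for the same purpose.

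\begin{fact}\label{siegel}
Let $n\ge3$ be invertible in an algebraically closed field. The moduli space $\mathcal A_{3,n}$ of principally polarized abelian threefolds with symplectic level $n$ structure is irreducible, and has no non-constant rational map to an elliptic curve. Its generic member is geometrically simple.
\end{fact}

Indeed, $\mathcal A_{3,n}$ has a smooth projective compactification over $\Zz[1/n,\zeta_n]$ with geometrically irreducible fibers \cite[Chapters IV--V]{FC}. The fundamental group of the complex fiber is a quotient of a finite index subgroup of $\mathrm{Sp}_6(\Zz)$, so its abelianization is finite \cite{Kaz}. By smooth proper base change, every fiber has first Betti number $0$, and hence trivial Albanese variety. Finally, let $\ell\nmid n$ be a prime different from the characteristic. The irreducibility of all $\mathcal A_{3,n\ell^i}$ says that the monodromy group of the generic Tate module is $\mathrm{Sp}_6(\Zz_\ell)$. Its open subgroups act irreducibly on $\Qq_\ell^6$, which gives simplicity.

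\begin{proof}[Proof of Theorem~\ref{nonexist}(2)]
The curve $\Ct$ is a torsor under an elliptic curve $E$. Choose a finite separable extension $L/K_0$ with $\Ct(L)\neq\varnothing$, and let $s$ be its degree. Then $s$ kills $[\Ct]\in H^1(K_0,E)$. Let $n\ge 3$ range over the integers that are invertible in $K_0$ and congruent to $1$ modulo $s$.

\emph{Step 1: Gluing.} Consider the fine moduli space over $K_0$ of principally polarized abelian threefolds $B$ with an isomorphism $\alpha:E^3[n]\to B[n]$ inverting the Weil pairing. It is a form of $\mathcal A_{3,n}$. By Fact~\ref{siegel}, its function field $K_n$ is regular over $K_0$ and avoids $C$. Let $(B,\alpha)$ be the generic member, and put
\[
A_n=(E^3\times B)/\operatorname{graph}(\alpha).
\]
The graph is maximal isotropic in $(E^3\times B)[n]$. So $n$ times the product polarization descends to a principal polarization $\lambda_n$ of $A_n$ \cite[\S23]{Mum}. The natural map $j:E^3\to A_n$ is an embedding, and $j^*\lambda_n$ is $n$ times the product polarization. The map $(x,b)\mapsto nx$ induces a surjection $\pi:A_n\to E^3$ with $\pi j=[n]$.

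The quotient $A_n/j(E^3)\cong B$ is geometrically simple. So over any extension field, every homomorphism $E\to A_n$ factors through $j$. It follows that
\begin{equation}\label{large}
\text{every non-constant morphism $E\to A_n$ has $\lambda_n$-degree at least $n$.}
\end{equation}

\emph{Step 2: A bounded family of torsors.} Let $H_n$ be the $A_n$-torsor obtained by pushing out $\Ct^3$ along $j$. Then $\pi_*[H_n]=n[\Ct^3]=[\Ct^3]$. So there is a $K_n$-morphism $\rho:H_n\to\Ct^3$ with three-dimensional fibers.

Over $K_nL$ the torsor is trivial, so it carries a line bundle of class $2\lambda_n$. The square of the norm of this bundle is a line bundle on $H_n$ of class $4s\lambda_n$. By \cite[\S\S16--17]{Mum}, it is very ample, with $(4s)^6$ independent sections and degree $6!(4s)^6$. Thus the $H_n$ embed in one projective space, all with the same degree.

Let $S=\Ct\setminus C$. Then $\rho^{-1}(S^3)$ has dimension at most $3$ in the sixfold $H_n$. Since $K_n$ is infinite, Bertini's theorem gives four successive smooth hyperplane sections over $K_n$, ending in a geometrically integral surface $W_n$ disjoint from $\rho^{-1}(S^3)$. Let $M_n\supseteq K_n$ be an e.c.\ model. As $\Ct(M_n)\subseteq S$, we have $W_n(M_n)=\varnothing$.

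\emph{Step 3: The limit.} Let $W\subseteq H$ be the ultraproducts, viewed over the ultraproduct $\Omega$ of the fields $M_n^{\alg}$. Choose an origin on each $H_n$ over $M_n^{\alg}$. The degrees of the graphs of addition and inversion depend only on the dimension and the degree of the polarization, so they do not depend on $n$. Hence $H$ is an abelian variety.

By $(*)$, there is a non-constant rational map $W\dashrightarrow E$ over $\Omega$. By the Lefschetz hyperplane theorem for $\ell$-adic $H^1$, the Albanese variety of $W$ is isogenous to $H$. So $E$ is an isogeny factor of $H$, and there is a non-constant morphism $E\to H$. By \L o\'s's theorem, there are non-constant morphisms $E\to H_n$ over $M_n^{\alg}$ of bounded degree, for infinitely many $n$. This contradicts \eqref{large}.
\end{proof}

\subsection{Genus zero}
Here we use Brauer classes on a product of elliptic curves that are killed by isogenies, as studied by Skorobogatov and Zarhin \cite{SZ}. Isogenies preserving a point of order $2$ also appear, for a different purpose, in \cite{CFTY,DF}.

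Let $E,E'$ be elliptic curves over a field $K$, with rational points $P,P'$ of order $2$. Let $h\in K(E')$ have divisor $2(P')-2(O)$. Let $\sigma$ be translation by $(P,O)$ on $E\times E'$, and put $F=K(E\times E')$. The fixed field $F^\sigma$ is the function field of
\[
U=(E/\langle P\rangle)\times(E'\setminus\{O,P'\}).
\]
The \'etale double cover $E\to E/\langle P\rangle$ and the unit $h$ define a cyclic Azumaya algebra $\mathcal B$ of degree $2$ on $U$, in any characteristic. Its generic fiber splits if and only if $h=u\sigma(u)$ for some $u\in F$.

\begin{lemma}\label{brauer}
\leavevmode
\begin{enumerate}
\item Suppose there is a $K$-homomorphism $\phi:E\to E'$ with $\phi(P)=P'$. Then $h$ can be chosen so that every fiber of $\mathcal B$ splits.
\item If $E$ and $E'$ are not geometrically isogenous, then the generic fiber of $\mathcal B$ does not split, for any choice of $h$.
\end{enumerate}
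\end{lemma}

\begin{proof}
Put $Z=E\times\{P'\}-E\times\{O\}$.

(1) Let $\cO(D)$ be the pullback of the Poincar\'e bundle along $\phi\times\mathrm{id}$. It restricts to $\cO((\phi x)-(O))$ on $\{x\}\times E'$, and is trivial on $E\times\{O\}$. By the seesaw principle, $\sigma D-D\sim Z$. Take $u\in F$ with $\dv(u)=Z+D-\sigma D$. Then $u\sigma(u)$ has divisor $2Z$, so we may take it as $h$. Now $\mathcal B$ is generically split. The Brauer group of the smooth variety $U$ injects into that of its function field, so all fibers split.

(2) We may assume that $K$ is algebraically closed. Suppose $h=u\sigma(u)$. Then $Z-\dv(u)$ is killed by $1+\sigma$. Since $\sigma$ permutes the prime divisors, $Z-\dv(u)=\sigma D-D$ for some divisor $D$. As $E$ and $E'$ are not isogenous, $D$ is linearly equivalent to a sum of pullbacks from the two factors. Hence the class of $\sigma D-D$ is trivial on $\{O\}\times E'$. But the class of $Z$ restricts there to $(P')-(O)\not\sim0$.
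\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonexist}(3)]
Over an infinite field, a smooth conic with one rational point has infinitely many. So $\Ct$ is the conic of a quaternion division algebra $Q$, and an extension of $K_0$ avoids $C$ exactly when it does not split $Q$. The field $K_0((q))$ avoids $C$, since $\Ct$ is proper. Let $M$ be an e.c.\ model containing it.

Consider the Tate curves $E=\mathbb G_m/q^{2\Zz}$ and $E_n'=\mathbb G_m/q^{2n\Zz}$, with the points $P=q$ and $P_n'=q^n$ of order $2$. The isogeny $z\mapsto z^n$ sends $P$ to $P'_n$. Choose $h_n$ as in Lemma~\ref{brauer}(1). It is a linear polynomial in the Weierstrass coordinate $x$. Passing to an ultrapower $M^*$, we obtain $E',P',h$, and the corresponding $U$ and $\mathcal B$. By \L o\'s's theorem, no fiber $\mathcal B_a$ with $a\in U(M^*)$ is isomorphic to $Q$.

The invariants $j(E)$ and $j(E_n')$ have $q$-adic valuations $-2$ and $-2n$. So a fixed non-zero polynomial over the prime field does not vanish at $(j(E),j(E_n'))$ for large $n$. Thus $j(E)$ and $j(E')$ are algebraically independent, and $E,E'$ are not geometrically isogenous. By Lemma~\ref{brauer}(2), the Brauer class $\beta$ of $\mathcal B$ over $M^*(U)$ is non-zero. The class $[Q]$ is also non-zero over $M^*(U)$. Otherwise the abelian surface $(E/\langle P\rangle)\times E'$ would have a rational map to $\Ct$, and the Lang--Nishimura lemma would give a point of $\Ct(M^*)$.

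Let $M'$ be the function field over $M^*(U)$ of the Severi--Brauer variety of $\mathcal B\otimes Q$. By Amitsur's theorem \cite{Ami}, the only Brauer classes of $M^*(U)$ that die in $M'$ are $0$ and $\beta+[Q]$. Neither equals $[Q]$, so $M'$ avoids $C$. But the generic point $a\in U(M')$ satisfies $\mathcal B_a\cong Q$. This is an existential condition, so $M^*$ is not e.c., a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Points in a compositum of three fields}

From now on all fields have characteristic $0$. The $\NSOP_4$ theorem of Johnson and Ye rests on the following.

\begin{fact}[{\cite[Lemmas 4.3 and 4.4]{JY}}]\label{product}
Over an algebraically closed field, a rational map from a product of two integral varieties to a curve of genus at least $2$ factors through one of the projections. Consequently, if $g\ge2$ and two algebraically independent regular extensions of a field $K\supseteq K_0$ avoid $C$, then so does their compositum.
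\end{fact}

For $\NSOP_1$ we need a version with three factors. In this section, $k$ is algebraically closed and $X/k$ is a smooth projective curve of genus at least $2$ that is not a Fermat quotient.

\begin{theorem}\label{triangle}
Let $A,B,D$ be algebraically closed extensions of $k$, algebraically independent over $k$. Then
\[
X\bigl((AB)^{\alg}(AD)^{\alg}(BD)^{\alg}\bigr)=X\bigl((AB)^{\alg}\bigr)\cup X\bigl((AD)^{\alg}\bigr)\cup X\bigl((BD)^{\alg}\bigr).
\]
\end{theorem}

The conclusion fails for every Fermat quotient. Indeed, for transcendental $a\in A$, $b\in B$, $d\in D$, the Fermat curve has the point $[\sqrt[n]{a-b}:\sqrt[n]{b-d}:\sqrt[n]{d-a}]$.

To prove the theorem, we view a point as a map to $X$ from a fiber product of two covers of the line, one defined over $A$ and one over $B$. In the degenerations that matter, branch points collide only in pairs. Such a collision produces only rational curves and Fermat quotients, which the map must contract. Rigidity then shows that the map has no local monodromy. The passage from local to global monodromy is in the spirit of Nori's work on fundamental groups \cite{Nori}.

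We will twice use the following observation: if a valuation is trivial on a subfield $K$, then it is unramified in the compositum with any algebraic extension of $K$.

\begin{lemma}\label{inertia}
Let $A,B$ be independent algebraically closed extensions of $k$ of finite transcendence degree, and let $L/AB$ be finite Galois. Then $\Gal(L/AB)$ is generated by the inertia groups of the discrete valuations of $L$ that are trivial on both $A$ and $B$.
\end{lemma}

\begin{proof}
Let $AB(\theta)$ be the fixed field of these inertia groups. Choose smooth $k$-varieties $U,V$ with $A=k(U)^{\alg}$ and $B=k(V)^{\alg}$. A prime divisor of $U\times V$ dominating both factors gives a valuation that is trivial on $k(U)$ and $k(V)$. This valuation is unramified in $AB$. So its extensions to $L$ are discrete and trivial on $A$ and $B$, and it is unramified in $AB(\theta)$. Therefore no branch divisor of the finite extension $k(U\times V)(\theta)$ dominates both factors.

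After shrinking $U$ and $V$, purity shows that this extension comes from a finite \'etale cover of $U\times V$. In characteristic $0$ we have $\pi_1(U\times V)=\pi_1(U)\times\pi_1(V)$ \cite[XIII, 4.6]{SGA}. So the cover is dominated by a product of covers, and $\theta\in AB$.
\end{proof}

Keep $A,B,L$ as in the lemma. Let $t$ be transcendental over $AB$, and let $F_A/A(t)$ and $F_B/B(t)$ be finite Galois extensions. Put $F_0=F_AF_B$ and $F=LF_0$.

We claim that $F_0\cap(AB)^{\alg}=AB$. An element $\theta$ of $F_0$ is a rational expression over $AB$ in roots of monic polynomials over $A(t)$ and $B(t)$. If $\theta\in(AB)^{\alg}$, the existence of such roots is a first-order property of $t$ over $(AB)^{\alg}$, in an ambient algebraically closed field. It therefore holds for all but finitely many values of $t$. A value in $k$ gives $\theta\in AB$, proving the claim. Thus $F/L$ is regular, and we can identify $\Gal(F/F_0)$ with $\Gal(L/AB)$.

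Fix a discrete valuation $v$ of $L$ that is trivial on $A$ and $B$, with valuation ring $R$ and residue field $\kappa$. Let $\cY$ be the normalization in $F$ of the $t$-line $\Pp^1_R$. It is finite over $\Pp^1_R$, and flat and projective over $R$.

\begin{lemma}\label{extend}
Every $P\in X(F)$ extends to a morphism $\cY\to X$.
\end{lemma}

\begin{proof}
Suppose not, and let $\cY'$ be the normalization of the closure of the graph of $P$. By Zariski's main theorem, some curve in $\cY'$ is contracted to a closed point of $\cY$. This curve dominates $X$, since $\cY'\to\cY\times_kX$ is finite. It defines a valuation $w$ of $F$ extending $v$. The reduction of $t$ at $w$ lies in $\Pp^1(\kappa^{\alg})$, while the reduction of $P$ does not lie in $X(\kappa^{\alg})$. Replacing $t$ by $1/t$ if necessary, assume $w(t)\ge0$.

Extend $w$ to $F^{\alg}$. Its restriction to $L^{\alg}(t)$ is residually transcendental over $L^{\alg}$. So it is the Gauss valuation for some coordinate $s=(t-\gamma)/\rho$, with $\gamma,\rho\in L^{\alg}$. Let $H$ be the henselization of $L^{\alg}(t)$. Its residue field is $\kappa^{\alg}(\bar s)$.

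We claim that $F_A\subseteq H(\sqrt[n]{t-\alpha})$ for some $\alpha\in A$ and $n\geq1$. If $w$ is trivial on $A(t)$, then reduction embeds $A(t)$ in $\kappa^{\alg}$, and Hensel's lemma gives $F_A\subseteq H$. Otherwise $w$ restricts to the $(t-\alpha)$-adic valuation of $A(t)$ for some $\alpha\in A$, since $w$ is trivial on $A$. Then $H$ contains the corresponding henselization of $A(t)$. Every finite extension of the latter is generated by a root of $t-\alpha$. This proves the claim.

The same holds for $F_B$, with some $\beta\in B$, and we may use the same $n$. Divide $t-\alpha$ and $t-\beta$ by elements of $L^{\alg}$ to obtain units $u_1,u_2$. Their residues are non-zero polynomials in $\bar s$ of degree at most $1$. Now $F$ lies in the unramified extension $H(\sqrt[n]{u_1},\sqrt[n]{u_2})$, whose residue field is
\[
\kappa^{\alg}\bigl(\bar s,\sqrt[n]{\bar u_1},\sqrt[n]{\bar u_2}\bigr).
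\]
If $\bar u_1,\bar u_2$ are non-constant and not proportional, this is the function field of the Fermat curve of degree $n$. Otherwise it is a rational function field. In neither case does it contain a non-constant point of $X$. This contradicts the choice of $w$.
\end{proof}

\begin{lemma}\label{fixed}
If $P\in X(F)\setminus X(L)$ and $\sigma$ is in the inertia group of $v$, then $\sigma P=P$.
\end{lemma}

\begin{proof}
A component of the special fiber of $\cY$ gives a valuation $w$ of $F$, extending the Gauss valuation of $L(t)$ for the coordinate $t$. This valuation is trivial on $A(t)$ and $B(t)$, so it is unramified in $F_0/AB(t)$. The ramification indices therefore satisfy
\[
e_w(F/F_0)=e_w(F/AB(t))\ge e_v(L/AB).
\]
In residue characteristic $0$, the outer terms are the orders of the inertia groups. The inertia group of $w$ in $\Gal(F/F_0)$ is contained in that of $v$, so the two are equal. Hence $P$ and $\sigma P$ have the same reduction at $w$.

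By Lemma~\ref{extend} we have a morphism $\psi=(P,\sigma P):\cY\to X\times X$. We have just seen that it maps every component of the special fiber into the diagonal $\Delta$. The line bundle $\cO(\Delta)\otimes\mathrm{pr}_1^*\omega_X$ is trivial on $\Delta$. So its pullback has degree $0$ on the special fiber, and by flatness also on the generic fiber. On the generic fiber $P$ is non-constant, and so
\[
\deg\psi^*\cO(\Delta)=-\deg P^*\omega_X<0.
\]
If $P\ne\sigma P$, then $\psi^*\Delta$ is an effective divisor on the generic fiber, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{triangle}]
Let $P$ be a point over the compositum that is not defined over $(AB)^{\alg}$. We may assume that $A,B,D$ have finite transcendence degree. Let $t_1,\dots,t_r$ be a transcendence basis of $D/k$, and put $k_j=k(t_i:i\ne j)^{\alg}$. By independence, $\bigcap_j(ABk_j)^{\alg}=(AB)^{\alg}$. Choose $j$ such that $P$ is not defined over $(ABk_j)^{\alg}$, and replace $k,A,B$ by $k_j,(Ak_j)^{\alg},(Bk_j)^{\alg}$. This does not change $(AD)^{\alg}$ or $(BD)^{\alg}$. So we may assume $D=k(t)^{\alg}$.

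Now $P\in X(F)\setminus X(L)$ for suitable $L,F_A,F_B$ as above. By Lemmas~\ref{inertia} and \ref{fixed}, $P$ is fixed by $\Gal(F/F_0)$. So it is defined over $F_0\subseteq(AD)^{\alg}(BD)^{\alg}$. The two factors are independent over $D$. By Fact~\ref{product}, $P$ is defined over one of them.
\end{proof}

\section{\texorpdfstring{NSOP$_1$}{NSOP1}}

Assume from now on that $g\ge2$. We use the criterion of Chernikov and Ramsey.

\begin{fact}[{\cite[Proposition 5.8]{CR}}]\label{criterion}
A complete theory is $\NSOP_1$ if its monster model has an automorphism-invariant relation $a\ind_Kb$ with the following properties over small models $K$:
\begin{enumerate}
\item Symmetry, monotonicity, and existence \textup{(}$a\ind_KK$\textup{)}.
\item Strong finite character: if $a\ind_Kb$ fails, then some formula in $\operatorname{tp}(a/Kb)$ has no realization $a'$ with $a'\ind_Kb$.
\item Amalgamation: if $a_1\equiv_Ka_2$, $a_1\ind_Kb$, $a_2\ind_Kc$, and $b\ind_Kc$, then there is $a$ with $a\equiv_{Kb}a_1$ and $a\equiv_{Kc}a_2$.
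\end{enumerate}
\end{fact}

Let $\LSol$ be the expansion of the language by predicates saying that the polynomial with given coefficients has a root. Regular extensions are $\LSol$-embeddings.

\begin{fact}[{\cite[Corollary 4.7, Theorem 4.16]{JY}}]\label{cxf}
The theory $C\XF$ eliminates quantifiers in $\LSol$. Every field avoiding $C$ has a regular extension that is a model of $C\XF$.
\end{fact}

Following \cite[Section 6]{JY}, we borrow Chatzidakis's weak independence from $\omega$-free PAC fields. Let $K$ be relatively algebraically closed in such a field $\hat M$. Write $\langle a\rangle$ for the relative algebraic closure of $K(a)$ in $\hat M$. Then $a\ind_Kb$ means that $\langle a\rangle$ and $\langle b\rangle$ are algebraically independent over $K$, and
\[
\hat M\cap\langle a\rangle^{\alg}\langle b\rangle^{\alg}=\langle a\rangle\langle b\rangle.
\]

\begin{fact}[{\cite{Cha,CR}; see \cite[Facts 6.1--6.3 and 6.5]{JY}}]\label{pac}
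Every field of characteristic $0$ has a regular extension $\hat M$ that is a highly saturated $\omega$-free PAC field. The field $\hat M$ eliminates quantifiers in $\LSol$. The relation $\ind$ is invariant, and satisfies \textup{(1)--(3)} over every small relatively algebraically closed subfield $K$. In \textup{(3)} one can also arrange that $a\ind_Kbc$.
\end{fact}

\begin{theorem}\label{nsop1}
If $\Ct$ is not a Fermat quotient, then every completion of $C\XF$ is $\NSOP_1$.
\end{theorem}

\begin{proof}
Let $\Mm$ be a monster model, and take a regular extension $\hat M$ of $\Mm$ as in Fact~\ref{pac}. Restrict $\ind$ to $\Mm$. Both structures eliminate quantifiers, and $\Mm$ is an $\LSol$-substructure of $\hat M$. So the restriction is invariant and satisfies (1) and (2).

Take $K\prec\Mm$ and tuples $a_1,a_2,b,c$ in $\Mm$ as in (3). By Fact~\ref{pac}, there is $a$ in $\hat M$ with $a\equiv_{Kb}a_1$, $a\equiv_{Kc}a_2$, and $a\ind_Kbc$, all in the sense of $\hat M$. In particular $K(a),K(b),K(c)$ are algebraically independent over $K$. The fields $\langle ab\rangle$, $\langle ac\rangle$, $\langle bc\rangle$ are $K$-isomorphic to $\langle a_1b\rangle$, $\langle a_2c\rangle$, $\langle bc\rangle$. The latter lie in $\Mm$, so all of these fields avoid $C$.

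We claim that $L=\langle ab\rangle\langle ac\rangle\langle bc\rangle$ avoids $C$. By Theorem~\ref{triangle} with $k=K^{\alg}$, a point of $C(L)$ is defined over one of $K(a,b)^{\alg}$, $K(a,c)^{\alg}$, $K(b,c)^{\alg}$. It is also defined over $\hat M$. So it is defined over one of $\langle ab\rangle$, $\langle ac\rangle$, $\langle bc\rangle$, which is impossible.

By Fact~\ref{cxf}, $L$ has a regular extension $M'\models C\XF$. The three fields are relatively algebraically closed in $L$, and hence in $M'$. So each of $Kab$, $Kac$, $Kbc$ has the same quantifier-free $\LSol$-type in $M'$ as in $\hat M$. By quantifier elimination, the identity on $Kbc$ is a partial elementary map from $M'$ to $\Mm$. Extend it to $a$, with image $a'$. By quantifier elimination again, $a'\equiv_{Kb}a_1$ and $a'\equiv_{Kc}a_2$ in $\Mm$. This proves (3).
\end{proof}

\begin{corollary}\label{example}
There is an infinite non-large field that is decidable, $\NSOP_1$, and model complete in the language of rings.
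\end{corollary}

\begin{proof}
Let $\Ct/\Qq$ be the genus $2$ curve $y^2=x^6+x^2+1$. It covers the elliptic curve $y^2=u^3+u+1$, whose $j$-invariant is $6912/31$. This is not an algebraic integer, so the elliptic curve has no complex multiplication. Every elliptic factor of a Fermat Jacobian has complex multiplication \cite{KR}. Thus $\Ct$ is not a Fermat quotient.

The set $\Ct(\Qq)$ contains $(0,1)$, and is finite by Faltings's theorem. Let $C$ be its complement, and let $K\models C\XF$ be regular over $\Qq$. Then $K$ is infinite and model complete, and it is $\NSOP_1$ by Theorem~\ref{nsop1}. It is not large, since $\Ct(K)$ is finite and non-empty. By Fact~\ref{cxf}, its complete theory is axiomatized by $C\XF$ and the sentences saying that $\Qq$ is relatively algebraically closed. These axioms are computable \cite[Remark 2.16]{JY}, so $K$ is decidable.
\end{proof}

\section{\texorpdfstring{Fermat quotients and SOP$_3$}{Fermat quotients and SOP3}}

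A formula $\phi(x,y)$ witnesses $\SOP_3$ if it has no cycle of length $3$, but some model contains a sequence $(a_i)_{i<\omega}$ with $\phi(a_i,a_j)$ for all $i<j$. As in \cite[Theorem 7.1]{JY}, we rule out cycles using the identity $(x-y)+(y-z)+(z-x)=0$. The chain there comes from the real algebraic numbers. We build one by free amalgamation instead, which works in every completion.

\begin{theorem}\label{sop3}
Let $K\models C\XF$. Suppose some curve $c_1X^n+c_2Y^n+c_3Z^n=0$ with $c_i\in K^\times$ has a non-constant $K$-morphism to $\Ct$. Then $K$ has $\SOP_3$.
\end{theorem}

\begin{proof}
The covering curve has finitely many $K$-points, since $\Ct$ does. So there is a finite set $\Lambda\subseteq K^\times$ with the following property. If $(x-y)/c_1$, $(y-z)/c_2$, $(z-x)/c_3$ are non-zero $n$-th powers in $K$, then $z-y=\lambda(x-y)$ for some $\lambda\in\Lambda$.

For $r\in\Zz/3\Zz$, let $\rho_r(x,y)$ say that
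\begin{itemize}
\item $(x-y)/c_r$ is a non-zero $n$-th power,
\item $x+y$ is a square, and
\item $x+y+\lambda(x-y)$ is not a square, for each $\lambda\in\Lambda$.
\end{itemize}
Then $\rho_1(x,y)\wedge\rho_2(y,z)\wedge\rho_3(z,x)$ is inconsistent, since $x+z$ would be both a square and a non-square. Hence the formula
\[
\phi(x_1x_2x_3,y_1y_2y_3)=\rho_1(x_1,y_2)\wedge\rho_2(x_2,y_3)\wedge\rho_3(x_3,y_1)
\]
has no cycle of length $3$.

Let $\Gamma$ be the graph on $\omega\times\Zz/3\Zz$ with an edge of color $r$ from $(i,r)$ to $(j,r+1)$ whenever $i<j$. It has no triangles, even ignoring orientation. Take independent transcendentals $x_u$ over $K$, indexed by the vertices. For each edge $e$ of color $r$ from $u$ to $v$, choose $s_e,t_e$ with
\[
c_rs_e^n=x_u-x_v,\qquad t_e^2=x_u+x_v.
\]
For a set $\Delta$ of vertices, let $F_\Delta$ be generated over $K$ by the elements attached to the vertices and edges in $\Delta$.

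Let $\Delta'\subseteq\Delta$ be finite. Consider the forms $x_u\pm x_v$ for the edges of $\Delta$ not contained in $\Delta'$. They are pairwise non-associate irreducible polynomials over $F_{\Delta'}^{\alg}$ in the new variables. By Kummer theory, their roots generate an extension of the largest possible degree, even after extending constants to $F_{\Delta'}^{\alg}$. So $F_\Delta/F_{\Delta'}$ is regular.

We show by induction on finite $\Delta$ that $F_\Delta$ avoids $C$. If $|\Delta|\le2$, then $F_\Delta/K$ is purely transcendental. Otherwise $\Delta$ has two non-adjacent vertices $u,v$. Then $F_\Delta$ is the compositum of $F_{\Delta\setminus\{u\}}$ and $F_{\Delta\setminus\{v\}}$. These are independent regular extensions of $F_{\Delta\setminus\{u,v\}}$, so Fact~\ref{product} applies.

Thus $F_\Gamma$ avoids $C$, and it has a regular extension $M\models C\XF$. By model completeness, $K\prec M$. For each edge $e$, the field $K(s_e,t_e)$ is relatively algebraically closed in $M$, and $t_e^2+\lambda c_rs_e^n$ is not a square in it for $\lambda\in\Lambda$. So $\rho_r$ holds along every edge of color $r$. The triples $(x_{(i,1)},x_{(i,2)},x_{(i,3)})$ form the required chain. The parameters from $K$ can be absorbed into the tuples.
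\end{proof}

In particular, all completions of $C\XF$ have $\SOP_3$ when $C$ is the punctured curve $x^4+y^4=1$ used in \cite{JY}.

\section{Further directions}

\begin{enumerate}
\item Theorem~\ref{main2} does not cover Fermat quotients for which no diagonal cover is defined over $K$. Is every completion of $C\XF$ either $\NSOP_1$ or $\SOP_3$? If so, which twists fall on which side?
\item Lemmas~\ref{inertia} and \ref{extend} depend on the absence of wild ramification. We do not know the classification-theoretic position of the model companions in cases (b) and (c).
\item Over an imperfect field, a smooth affine curve need not have a smooth completion. Such curves are not treated by Theorem~\ref{main}.
\item Johnson and Ye ask whether one can exclude a surface of general type \cite[Section 8]{JY}. This is sometimes possible \cite{SY}, but not always. Let $C/\Qq$ be a smooth projective conic without rational points, and fix $o\in\Pp^2(\Qq)$. A general sufficiently ample divisor $V\subseteq C\times\Pp^2$ containing $C\times\{o\}$ is smooth \cite{KA}, and is of general type by adjunction. Since $V$ and $C$ map to each other, they are avoided by the same fields. So there is no model companion, by Theorem~\ref{nonexist}. What is the right analogue of Theorem~\ref{main} for surfaces?
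\end{enumerate}

\end{document}
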